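\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dixmier-Douady theory via disjoint supports]{Equivariant higher Dixmier-Douady theory \\ via disjoint supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

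\begin{abstract}
Evans and Pennig showed that for an infinite tensor product action of the circle group $\bT$ on a UHF-algebra $D$ the group $\Aut_\bT(D\otimes\bK)$ is an infinite loop space whose cohomology theory classifies equivariant $D\otimes\bK$-bundles. We give a short proof. The algebra $D\otimes\bK$ is an infinite tensor power of a single matrix algebra, and the tuples of automorphisms that act on disjoint sets of tensor factors form a $\Gamma$-space inside the nerve of the automorphism group. Two explicit homotopies show that this inclusion is a levelwise equivalence. The theorem then follows from Segal's delooping theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Locally trivial bundles of $C^*$-algebras with fibre $A$ over a CW-complex $X$ are classified by the homotopy set $[X,B\!\Aut(A)]$. In general this is only a pointed set. For the compact operators $\bK$ the theorem of Dixmier and Douady \cite{DD} identifies it with the group $H^3(X,\Z)$, in which addition corresponds to the tensor product of bundles. Dadarlat and Pennig \cite{DP1,DP2} extended this picture to stabilisations of strongly self-absorbing $C^*$-algebras, with a generalised cohomology theory taking the place of ordinary cohomology.

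An equivariant version for the circle group $\bT$ is due to Evans and Pennig \cite{EP}. Let $V\neq 0$ be a finite-dimensional unitary $\bT$-representation, let $H$ be a separable one in which every character has infinite multiplicity, and let $\bT$ act by conjugation on
\[
  D=\End(V)^{\otimes\infty}\qquad\text{and}\qquad \bK=\bK(H)\ .
\]
We give the group $\Aut_\bT(D\otimes\bK)$ of equivariant $*$-automorphisms the point-norm topology. An \emph{equivariant $D\otimes\bK$-bundle} over a space with trivial $\bT$-action is a locally trivial bundle with fibre $D\otimes\bK$ and this structure group. The purpose of this article is a short proof of the main result of \cite{EP}, which we obtain as Cor.~\ref{cor:main}.

\begin{theorem}[Evans--Pennig]\label{thm:main}
The group $\Aut_\bT(D\otimes\bK)$ is an infinite loop space. For every CW-complex $X$ the resulting cohomology theory $E^*_{D,\bT}$ admits natural identifications
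\[
  E^0_{D,\bT}(X)\cong[X,\Aut_\bT(D\otimes\bK)]\ ,\qquad
  E^1_{D,\bT}(X)\cong[X,B\!\Aut_\bT(D\otimes\bK)]\ .
\]
Under the second one, addition corresponds to the fibrewise tensor product. Hence this product turns the isomorphism classes of equivariant $D\otimes\bK$-bundles over $X$ into an abelian group isomorphic to $E^1_{D,\bT}(X)$.
\end{theorem}

The proof in \cite{EP} begins by showing that the action on $D$ is strongly self-absorbing and by treating $\bK$ separately through a crossed product decomposition. It goes on to show that the automorphism group is well-pointed and that the groups $\Aut_\bT((D\otimes\bK)^{\otimes n})$ form a stable commutative $\cI$-monoid. The homotopy colimit of this diagram is delooped with respect to the tensor product, and a theorem from \cite{DP2} compares the result with the classifying space. Commutative $\cI$-monoids are also the basis of the later results of Bianchi and Pennig for finite cyclic groups \cite{BP}, of Kamikawa for strongly self-absorbing actions of compact groups \cite{Kam}, and of Pennig and Tridimas for crossed modules \cite{PT}.

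We will instead stay inside the one group $G=\Aut_\bT(D\otimes\bK)$. After writing $D\otimes\bK$ as a tensor product of matrix algebras indexed by $\N$, we can say that an automorphism is supported in a subset of $\N$. Automorphisms with disjoint supports commute, and their composition \emph{is} their tensor product. The disjointly supported tuples therefore form a $\Gamma$-space
\[
  Z_k\subset G^k\ ,\qquad Z_1=G\ ,
\]
which is contained in the nerve of $G$. We show that each of these inclusions is a homotopy equivalence. This one fact gives both the infinite loop space structure and the identification of the first delooping with $BG$. Beyond generalities on classifying spaces, the only theorem we quote for this is Segal's theorem on $\Gamma$-spaces.

Several ingredients have predecessors. Forming a $\Gamma$-space from mutually independent elements is a device going back to Segal \cite{SegK}. The version with disjoint supports appears in work of Schwede \cite[Constr.~4.3]{Sch} and of Sagave and Schwede \cite[App.~A]{SS}, where supports are finite; ours may be all of $\N$. Tensor factors are moved along a path from the identity to the flip in \cite[Lem.~2.3]{EP}, and the continuity estimate in Lem.~\ref{lem:hotel} is the one from \cite[Lem.~2.2]{DP1}. The way our two homotopies are combined imitates the familiar contraction of the space of linear isometries in Boardman--Vogt theory. What we add is the common tensor decomposition of $D$ and $\bK$, a way of moving the factors that keeps supports disjoint, and the resulting embedding into the nerve.

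The article is organised as follows. Sec.~\ref{sec:factors} contains the tensor decomposition and the two homotopies. Sec.~\ref{sec:classification} introduces the $\Gamma$-space and completes the proof of Thm.~\ref{thm:main}. The detailed form of the theorem in \cite[Cor.~4.3]{EP} also expresses the coefficients of $E^*_{D,\bT}$ in terms of $K_0^\bT(D)$ and $\pi_*(U(D^\bT))$. We prove this in Sec.~\ref{sec:htpy}, with a small correction in degree zero (Rem.~\ref{rem:units}). The evaluation of $\pi_*(U(D^\bT))$ in \cite[Thm.~3.7]{EP} is a separate result, which we neither use nor reprove.

\section{The tensor factors of $D\otimes\bK$}\label{sec:factors}
Let $\N=\{1,2,\dots\}$ and write $\C_\ell$ for the character $z\mapsto z^\ell$. Let $W=\C_{-1}\oplus\C_0\oplus\C_1$, let $e_0$ be the projection onto $\C_0$, and put
\[
  M=\End(V)\otimes\End(W)\ ,\qquad q=1\otimes e_0\in M\ .
\]
For $S\subset\N$ let $A(S)$ be the direct limit of the $\bT$-algebras $M^{\otimes F}$ over the finite subsets $F\subset S$, with connecting maps $x\mapsto x\otimes q^{\otimes(F'\setminus F)}$ for $F\subset F'$. It contains the invariant projection $p_S=q^{\otimes S}$, and
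\[
  A(S\sqcup S')=A(S)\otimes A(S')\ ,\qquad p_{S\sqcup S'}=p_S\otimes p_{S'}\ .
\]
We write $A=A(\N)$ and $p=p_\N$, and denote by $A_n\subset A$ the image of $M^{\otimes\{1,\dots,n\}}$. The union of the $A_n$ is dense in $A$.

\begin{lemma}\label{lem:model}
There is an equivariant isomorphism $A\cong D\otimes\bK$ that takes $p$ to $1\otimes e$, where $e$ projects onto an invariant unit vector of $H$.
\end{lemma}
\begin{proof}
The factors $\End(V)$ contribute $D$. The factors $\End(W)$ contribute the compact operators on the Hilbert space direct limit of the $W^{\otimes n}$ along $W^{\otimes n}=W^{\otimes n}\otimes\C_0\subset W^{\otimes(n+1)}$. This space has an orthonormal basis indexed by the finitely supported sequences in $\{-1,0,1\}$, and the weight of a basis vector is the sum of its sequence. Every weight occurs infinitely often, so the representation is isomorphic to $H$. The projection $e$ belongs to the zero sequence.
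\end{proof}

From now on we work with $G=\Aut_\bT(A)$. Let $\tau\in M\otimes M$ be the self-adjoint unitary that exchanges the two factors of $(V\otimes W)^{\otimes 2}$. It is invariant and commutes with $q\otimes q$. Therefore
\begin{equation}\label{eqn:flip}
  r_t=\Ad\Bigl(\tfrac12(1+\tau)+\tfrac12e^{i\pi t}(1-\tau)\Bigr)\ ,\qquad t\in[0,1]\ ,
\end{equation}
is a path in $\Aut_\bT(M\otimes M)$ from the identity to the flip with $r_t(q\otimes q)=q\otimes q$.

\begin{definition}
For $S\subset\N$ let
\[
  G_S=\{\alpha\otimes\id_{A(\N\setminus S)}\ |\ \alpha\in\Aut_\bT(A(S))\}\subset G\ .
\]
The elements of this subgroup are said to be \emph{supported in $S$}.
\end{definition}

We have $G_\N=G$, and $G_S\subset G_{S'}$ for $S\subset S'$. If $S$ and $S'$ are disjoint, then $G_S$ and $G_{S'}$ commute.

An injection $f\colon\N\to\N$ identifies $A$ with $A(f(\N))$. It thus gives an embedding and a continuous group homomorphism
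\begin{align*}
  \hat f&\colon A\to A\ , & a&\mapsto a\otimes p_{\N\setminus f(\N)}\ ,\\
  f_*&\colon G\to G\ , & g&\mapsto g\otimes\id_{A(\N\setminus f(\N))}\ .
\end{align*}
They satisfy $f_*(G_S)\subset G_{f(S)}$ and $f_*(g)\circ\hat f=\hat f\circ g$.

\begin{lemma}\label{lem:swap}
Let $f,f'\colon\N\to\N$ be injections such that the sets $\{f(j),f'(j)\}$, $j\in\N$, are pairwise disjoint. Then there is a homotopy $h_t\colon G\to G$ from $f_*$ to $f'_*$ through group homomorphisms with
\[
  h_t(G_S)\subset G_{f(S)\cup f'(S)}\qquad\text{for all }S\subset\N\text{ and }t\in[0,1]\ .
\]
\end{lemma}
\begin{proof}
Let $R_t$ act as $r_t$ on each pair of tensor factors $(f(j),f'(j))$ with $f(j)\neq f'(j)$ and as the identity on all other factors. Since $r_t$ fixes $q\otimes q$, this prescription is compatible with the direct limit and defines a continuous path in $G$. Put
\begin{equation}\label{eqn:swap}
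  h_t(g)=R_t\circ f_*(g)\circ R_t^{-1}\ .
\end{equation}
We have $R_0=\id$, and $R_1$ permutes the factors by exchanging $f(j)$ with $f'(j)$ for every $j$. Hence $h_0=f_*$ and $h_1=f'_*$. Each of the pairs lies either in $T=f(S)\cup f'(S)$ or in its complement. So $R_t$ is a tensor product of automorphisms of $A(T)$ and $A(\N\setminus T)$ and therefore normalises $G_T$, which contains $f_*(G_S)$.
\end{proof}

The lemma applies in particular if $f$ and $f'$ have disjoint images. For example, the injections
\[
  c_i\colon\N\to\N\ ,\qquad c_i(j)=2^i(2j-1)\qquad(i\geq0)
\]
have pairwise disjoint images. The next lemma makes room for them by clearing all even-numbered factors.

\begin{lemma}\label{lem:hotel}
There is a homotopy from $(c_0)_*$ to $\id_G$ through group homomorphisms, each of which maps automorphisms supported in pairwise disjoint sets to automorphisms supported in pairwise disjoint sets.
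\end{lemma}
\begin{proof}
For $n\in\N$ let $f_n(j)=\max\{j,2j-n\}$, so that $f_1=c_0$. The sets
\[
  \{f_n(j),f_{n+1}(j)\}=
  \begin{cases}
    \{j\} & \text{if } j\leq n\ ,\\
    \{2j-n-1,\ 2j-n\} & \text{if } j>n
  \end{cases}
\]
are pairwise disjoint. Run the homotopy \eqref{eqn:swap} from $(f_n)_*$ to $(f_{n+1})_*$ during the interval $[n,n+1]$. This defines homomorphisms $h_s$ for $s\in[1,\infty)$, and we set $h_\infty=\id_G$. If sets $S_i$ are pairwise disjoint, then so are the sets $f_n(S_i)\cup f_{n+1}(S_i)$, which gives the claim about supports.

It remains to check continuity at $s=\infty$. For $s\in[n,n+1)$ let $\iota_s=R_{s-n}\circ\hat f_n$, where $R$ is the path used on this interval. Then $h_s(g)\circ\iota_s=\iota_s\circ g$. Moreover, $\iota_s$ is the identity on $A_n$, because it leaves the first $n$ factors in place and $r_t$ fixes $q\otimes q$. Thus $\iota_s(a)\to a$ for all $a\in A$ as $s\to\infty$. For $g,g_0\in G$ we obtain
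\[
  \lVert h_s(g)(a)-g_0(a)\rVert\leq\lVert a-\iota_s(a)\rVert+\lVert g(a)-g_0(a)\rVert+\lVert\iota_s(g_0(a))-g_0(a)\rVert\ ,
\]
and the right hand side tends to $0$ as $(s,g)\to(\infty,g_0)$.
\end{proof}

\section{Classification of equivariant $D\otimes\bK$-bundles}\label{sec:classification}
We first recall the topology we need. An $\Omega$-spectrum consists of pointed spaces $(Y_n)_{n\geq0}$ and weak equivalences $Y_n\to\Omega Y_{n+1}$. It defines a cohomology theory with $E^n(X)=[X,Y_n]$, and a space weakly equivalent to $Y_0$ is called an infinite loop space.

A \emph{$\Gamma$-space} $Z$ is a functor $\{0,\dots,k\}\mapsto Z_k$ from finite sets with base point $0$ to pointed spaces such that $Z_0$ is a point. It is \emph{very special} if the maps $Z_k\to Z_1^k$ induced by the $k$ projections are weak equivalences and the operation $Z_1\times Z_1\leftarrow Z_2\to Z_1$ given by the fold map makes $\pi_0(Z_1)$ a group. Evaluating $Z$ on the simplicial circle gives a simplicial space $Z_\bullet$. We write $\lVert Z_\bullet\rVert$ for its fat realisation. Fat realisation takes levelwise weak equivalences to weak equivalences, with no cofibrancy hypothesis \cite[Thm.~2.2]{ERW}.

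\begin{theorem}[{Segal \cite{Seg}; see \cite[Thm.~4.2]{BF}}]\label{thm:segal}
A very special $\Gamma$-space $Z$ functorially determines an $\Omega$-spectrum $(Y_n)$ with $Y_n$ connected for $n\geq1$, together with natural chains of weak equivalences $Y_0\simeq Z_1$ and $Y_1\simeq\lVert Z_\bullet\rVert$.
\end{theorem}

To get this form from the simplicial statement in \cite{BF}, take $Y_n=|(\Sing Z)(S^n)|$. The chains are then $Y_0=|\Sing Z_1|\to Z_1$ and $Y_1\leftarrow\lVert\,|\Sing Z_\bullet|\,\rVert\to\lVert Z_\bullet\rVert$ (see \cite[Prop.~A.1]{Seg} for the left arrow).

Finally, the fat realisation $BG=\lVert G^\bullet\rVert$ of the nerve of any topological group is naturally homotopy equivalent to Milnor's classifying space \cite{tD}. So $[X,BG]$ is the set of isomorphism classes of principal $G$-bundles over a CW-complex $X$. For our group $G$ these correspond to equivariant $D\otimes\bK$-bundles.

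\subsection{The $\Gamma$-space of disjointly supported automorphisms}
Consider the subspaces
\[
  Z_k=\bigl\{(g_1,\dots,g_k)\in G^k\ \big|\ g_i\in G_{S_i}\text{ for some pairwise disjoint }S_1,\dots,S_k\bigr\}\ .
\]
For a pointed map $\varphi\colon\{0,\dots,k\}\to\{0,\dots,l\}$ define
\[
  Z(\varphi)\colon Z_k\to Z_l\ ,\qquad
  (g_1,\dots,g_k)\mapsto\Bigl(\prod_{\varphi(i)=1}g_i\ ,\ \dots\ ,\prod_{\varphi(i)=l}g_i\Bigr)\ .
\]
The $g_i$ commute, so the order of the factors is irrelevant. The $j$th entry is supported in $\bigcup_{\varphi(i)=j}S_i$, and these sets are again pairwise disjoint. Hence $Z$ is a $\Gamma$-space with $Z_1=G$. The face maps of $Z_\bullet$ omit the first or last entry or multiply two neighbouring ones, and the degeneracies insert $\id$. In other words, $Z_\bullet$ is a simplicial subspace of the nerve $G^\bullet$.

\begin{prop}\label{prop:key}
The inclusion $Z_k\to G^k$ is a homotopy equivalence for all $k$.
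\end{prop}
\begin{proof}
We deform the identity of $G^k$ in two steps,
\[
  (g_i)_{i=1}^k\ \leadsto\ \bigl((c_0)_*(g_i)\bigr)_{i=1}^k\ \leadsto\ \bigl((c_i)_*(g_i)\bigr)_{i=1}^k\ .
\]
The first step applies the homotopy of Lem.~\ref{lem:hotel}, reversed, to all entries. It maps $Z_k$ into itself. The second applies Lem.~\ref{lem:swap} for the pair $(c_0,c_i)$ to the $i$th entry. If the $g_i$ are supported in pairwise disjoint sets $S_i$, then during this step the entries are supported in the pairwise disjoint sets $c_0(S_i)\cup c_i(S_i)$. So it also keeps $Z_k$ inside $Z_k$. The final map takes all of $G^k$ into $Z_k$, since the sets $c_i(\N)$ are pairwise disjoint. It is therefore a homotopy inverse of the inclusion.
\end{proof}

\begin{corollary}\label{cor:main}
The $\Gamma$-space $Z$ is very special, and its cohomology theory $E^*=E^*_{D,\bT}$ has all the properties stated in Thm.~\ref{thm:main}.
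\end{corollary}
\begin{proof}
The projections $Z_k\to Z_1^k$ are the inclusions from Prop.~\ref{prop:key}, and the operation on $\pi_0(Z_1)=\pi_0(G)$ is composition. Thus $Z$ is very special. By Thm.~\ref{thm:segal} and Prop.~\ref{prop:key} its $\Omega$-spectrum satisfies
\[
  Y_0\simeq G\qquad\text{and}\qquad Y_1\simeq\lVert Z_\bullet\rVert\xrightarrow{\ \simeq\ }\lVert G^\bullet\rVert=BG\ .
\]
This gives $E^0(X)\cong[X,G]$ and $E^1(X)\cong[X,BG]$, with the trivial bundle as zero element.

It remains to identify the addition. Let $d(j)=2j$. The decomposition $\N=c_0(\N)\sqcup d(\N)$ gives an equivariant isomorphism $\psi\colon A\otimes A\to A$. Hence the tensor product of two bundles is obtained by applying the homomorphism
\[
  m\colon G\times G\to G\ ,\qquad m(g,g')=\psi\circ(g\otimes g')\circ\psi^{-1}=(c_0)_*(g)\circ d_*(g')
\]
to their transition functions. Applied entrywise, $m$ defines a map of $\Gamma$-spaces $Z\times Z\to Z$, because the sets $c_0(S_i)\cup d(S_i')$ are pairwise disjoint whenever the $S_i$ and the $S_i'$ are.

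The $\Gamma$-space $Z\times Z$ is very special and levelwise equivalent to the nerve of $G\times G$. So its first cohomology group is $[X,B(G\times G)]$, the set of pairs of bundles, and the two projections to $Z$ identify it with $E^1(X)\times E^1(X)$ as a group. By the naturality in Thm.~\ref{thm:segal} the tensor product
\[
  \otimes\colon E^1(X)\times E^1(X)\to E^1(X)
\]
is therefore a group homomorphism. Its restrictions to the two factors are induced by $(c_0)_*$ and $d_*$. By Lem.~\ref{lem:swap} and Lem.~\ref{lem:hotel} we have $d_*\simeq(c_0)_*\simeq\id_G$ through group homomorphisms. Applying such a homotopy to transition functions gives a bundle over $X\times[0,1]$, so both restrictions are the identity. Consequently
\[
  x\otimes y=(x\otimes0)+(0\otimes y)=x+y\ .\qedhere
\]
\end{proof}

The same argument shows that the addition on $E^0(X)\cong[X,G]$ is induced by $m$, which is homotopic to the composition $G\times G\to G$.

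\begin{remark}
After Lem.~\ref{lem:model} the pair $(M,q)$ entered only through the existence of the path $r_t$. So Thm.~\ref{thm:main} holds with the same proof for any compact metrisable group in place of $\bT$, if $H$ contains each irreducible representation with infinite multiplicity. One takes $M=\End(V)\otimes\bK(H)$ and $q=1\otimes e$, and reads \eqref{eqn:flip} in the multiplier algebra. Lem.~\ref{lem:model} remains true because the infinite tensor power of $H$ along an invariant unit vector is separable and contains $H$.
\end{remark}

\section{The homotopy type of $\Aut_\bT(D\otimes\bK)$}\label{sec:htpy}
The proof of Thm.~\ref{thm:main} is complete, and we turn to the coefficients of $E^*_{D,\bT}$. As in \cite[Sec.~2]{DP1} and \cite[Sec.~2--3]{EP} we study the evaluation map at $p$. Let $P$ be the space of projections in $A^\bT$, let $O=G\cdot p\subset P$ be the orbit of $p$, and let $G^p$ be its stabiliser.

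\begin{lemma}\label{lem:stab}
The group $G^p$ is contractible.
\end{lemma}
\begin{proof}
The homotopies \eqref{eqn:swap} preserve $G^p$, because $R_t(p)=p=\hat f(p)$. Deform $\id$ to $(c_0)_*$ by Lem.~\ref{lem:hotel}, and then deform $(c_n)_*$ to $(c_{n+1})_*$ during $[n,n+1]$ by Lem.~\ref{lem:swap}, for $n=0,1,\dots$. After time $n$ all values are supported in $\{j\ |\ j>n\}$ and fix $p$, so they are the identity on $A_n$. The homotopy therefore extends continuously to time $\infty$ by the constant map $\id_A$.
\end{proof}

\begin{prop}\label{prop:higher}
The orbit $O$ is a union of path-components of $P$, and $g\mapsto g(p)$ is a homotopy equivalence $G\to O$. The group $G$ has the homotopy type of a CW-complex, and $\pi_k(G)\cong\pi_{k-1}(U(D^\bT))$ for $k\geq1$.
\end{prop}
\begin{proof}
For $x,y\in P$ with $\lVert x-y\rVert<1$ the unitary part $u$ of the invertible element $yx+(1-y)(1-x)$ is invariant, depends continuously on $y$, and satisfies $uxu^*=y$. So all $G$-orbits in $P$ are open, hence closed, and $G\to O$ has local sections. It is thus a principal bundle with contractible fibre $G^p$ over a metrisable base, and therefore a homotopy equivalence \cite[Cor.~3.2]{Dold}. By functional calculus $P$ is a retract of an open subset of the Banach space of self-adjoint elements of $A^\bT$. So $O$ has the homotopy type of a CW-complex \cite{Mil}.

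Let $Q=\{v\in A^\bT\ |\ v^*v=p\}$. The same unitaries show that $v\mapsto vv^*$ is a principal bundle over an open and closed subset of $P$, with structure group $U(pA^\bT p)=U(D^\bT)$. By the long exact sequence it suffices to contract $Q$. Following \cite{DD}, write $H=\ell^2(\Z)\otimes L^2[0,1]$ with $\bT$ acting on the first factor, and let $s_t$ for $t\in[\frac12,1]$ be the isometry that rescales $L^2[0,1]$ onto $L^2[0,t]$. This is a strongly continuous path of invariant isometries with $s_1=1$. Hence $v\mapsto(1\otimes s_t)v$ is a norm-continuous homotopy from $\id_Q$ to $v\mapsto sv$, where $s=1\otimes s_{1/2}$. An invariant unit vector orthogonal to the range of $s_{1/2}$ gives $v_0\in Q$ with $s^*v_0=0$. Now $\cos(\theta)\,sv+\sin(\theta)\,v_0$ for $\theta\in[0,\frac\pi2]$ completes the contraction.
\end{proof}

In particular, the weak equivalence $Y_0\to G$ from Sec.~\ref{sec:classification} is a homotopy equivalence.

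Let $\chi\in\Z[t,t^{-1}]$ be the character of $V$. The algebra $A$ is the direct limit of the algebras $B_n=\bK(V^{\otimes n}\otimes H)$. We have $K_0^\bT(B_n)\cong\Z[t,t^{-1}]$, where the class of an invariant projection is the character of its range, and the connecting maps multiply by $\chi$. Thus
\[
  K_0^\bT(D)\cong K_0^\bT(A)\cong R:=\Z[t,t^{-1},\chi^{-1}]\ ,\qquad [p]=1\ .
\]
The positive cone $R_+$ consists of the fractions $a/\chi^n$ in which $a$ has non-negative coefficients. Let
\[
  (R_+)^\times=\{x\in R_+\ |\ xy=1\text{ for some }y\in R_+\}\ .
\]

\begin{prop}\label{prop:pi0}
The map $\kappa(g)=[g(p)]$ induces an isomorphism $\pi_0(G)\cong(R_+)^\times$.
\end{prop}
\begin{proof}
Each projection in $A^\bT$ is homotopic to one in some $B_n^\bT$, and two projections in $B_n^\bT$ whose ranges have the same character are homotopic. So $\pi_0(P)\to R_+$ is injective, and by Prop.~\ref{prop:higher} so is $\kappa\colon\pi_0(G)\to R_+$. An element $g\in G$ acts $\Z[t,t^{-1}]$-linearly on the localisation $R$, hence by multiplication with $\kappa(g)$. Therefore $\kappa$ is a group homomorphism into $(R_+)^\times$.

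Let $x=a/\chi^n$ have the inverse $b/\chi^l$, where $n,l\geq1$ and $a,b$ are the characters of representations $V_a,V_b$. Then $V_a\otimes V_b\cong V^{\otimes(n+l)}$, so equivariantly
\[
  D\cong\End(V_a)^{\otimes\infty}\otimes\End(V_b)^{\otimes\infty}\cong D\otimes\End(V_a)\ .
\]
Together with $V_a\otimes H\cong H$ this gives an automorphism
\[
  D\otimes\bK\cong D\otimes\End(V_a)\otimes\bK\cong D\otimes\bK
\]
that maps $1\otimes e$ to $1\otimes e'$, where $e'$ has range isomorphic to $V_a$. Its class is $a$. The same construction with $V$ in place of $V_a$ realises $\chi$. Hence $x$ lies in the image of $\kappa$.
\end{proof}

The coefficient group $\check E^k_{D,\bT}$ is $\pi_0(Y_k)$ for $k>0$ and $\pi_{-k}(G)$ for $k\leq0$. Thm.~\ref{thm:segal} and the last two propositions therefore give the following.

\begin{corollary}\label{cor:coeff}
The cohomology theory $E^*_{D,\bT}$ has the coefficients
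\[
  \check E^k_{D,\bT}\cong
  \begin{cases}
    0 & \text{if } k>0\ ,\\
    (K_0^\bT(D)_+)^\times & \text{if } k=0\ ,\\
    \pi_{-k-1}(U(D^\bT)) & \text{if } k<0\ .
  \end{cases}
\]
\end{corollary}

\begin{remark}\label{rem:units}
In \cite{EP} the group in degree zero is written $GL_1(K_0^\bT(D)_+)$ and defined as $GL_1(R)\cap R_+$. It has to be read as $(R_+)^\times$, since that intersection need not be a group. For $\chi=1+t^3$ the element $1+t$ is positive and has the inverse $(1-t+t^2)/\chi$ in $R$. This inverse is not positive, because the coefficient of $t$ in $(1-t+t^2)\chi^n$ is $-1$ for all $n$. The two definitions agree whenever the intersection is a group.
\end{remark}

\end{document}
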